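\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Pf{\operatorname{Pf}}
\def\Id{\operatorname{Id}}
\def\coef#1{\left\langle#1\right\rangle}
\def\ep{\varepsilon}
\def\J{\mathcal J}
\def\one{\mathbf 1}

\begin{document}

\title{Minor summation formulae from a factored quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern et al.\ showed that $\det\bigl(AXB^t+B(\J-X^t)A^t\bigr)$, with $\J$
the all-ones matrix, is a product of two sums of minors. We give a short,
self-contained proof, by exponentiating a factorisation of a quadratic form
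in anticommuting variables. It treats even and odd sizes together and uses
no Pfaffians. The same computation gives their Pfaffian expansion formula,
and an extension in which $\J$ is replaced by an arbitrary matrix.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Sums of minors arise when one counts {\it non-intersecting paths} whose end
points may vary, as one does for several symmetry classes of plane
partitions. Each choice of end points contributes a determinant, by
Lindstr\"om's theorem~\cite{Lind}, and the total is the sum of the maximal
minors of a rectangular matrix. Okada~\cite[Theorem~3]{Okada} evaluated this
sum as a Pfaffian (see also Stembridge~\cite{Stem}), and Ishikawa and
Wakayama~\cite{IsWa} extended his result to sums with Pfaffian weights.
Byun~\cite[Theorem~2.4]{Byun} then expressed the square of the sum by one
determinant, valid for either parity of the number of rows.

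To state his result we fix some notation. We put $[n]=\{1,\dots,n\}$. For a
matrix~$X$, the submatrix with row set~$I$ and column set~$J$ is $X_{I,J}$,
and the one with all rows and column set~$J$ is~$X^J$. Inside a determinant,
$(A^I\,B^J)$ and $(\one\,X_{I,J})$ mean that the two blocks are placed side
by side. Here $\one$ is an all-ones column of the appropriate length.
Finally, $\J=\one\one^t$ is the $n\times n$ all-ones matrix, $U_n$ is its
strictly upper triangular part, and $\Id_n$ is the identity matrix.

\begin{theorem}[Byun] \label{thm:Byun}
Every $m\times n$ matrix $A$ satisfies
$$
\det\bigl(A(2U_n+\Id_n)A^t\bigr)
=\Bigg(\sum_{I\subseteq[n],\ |I|=m}\det A^I\Bigg)^2.
$$
\end{theorem}

Chern et al.~\cite[Theorem~3]{Chern} discovered that this is the case $A=B$,
$X=U_n+\Id_n$ of the following factorisation.

\begin{theorem}[Chern et al.] \label{thm:main1}
For positive integers $m$ and $n$, take two $m\times n$ matrices $A,B$ and
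an $n\times n$ matrix~$X$. Put $k=\lfloor m/2\rfloor$ and, with $I$ and $J$
running over subsets of\/~$[n]$, define
\begin{align*}
f_{A,B}(X)&=\sum_{|I|=|J|=k}\det(X_{I,J})\det(A^I\,B^J)
&&\text{if $m=2k$},\\
g_{A,B}(X)&=\sum_{|I|=k+1,\ |J|=k}\det(\one\,X_{I,J})\det(A^I\,B^J)
&&\text{if $m=2k+1$}.
\end{align*}
Then, for even $m$,
\begin{equation} \label{eq:even}
\det\bigl(AXB^t+B(\J-X^t)A^t\bigr)=f_{A,B}(X)\,f_{B,A}(\J-X^t),
\end{equation}
and, for odd $m$,
\begin{equation} \label{eq:odd}
\begin{aligned}
\det\bigl(AXB^t+B(\J-X^t)A^t\bigr)&=g_{A,B}(X)\,g_{B,A}(\J-X^t)\\
&=(-1)^k\,g_{A,B}(X)\,g_{B,A}(X^t).
\end{aligned}
\end{equation}
\end{theorem}

Their second main result \cite[Theorem~4]{Chern} identifies the factors
in~\eqref{eq:even} as Pfaffians.

\begin{theorem}[Chern et al.] \label{thm:main2}
If $m=2k$, then
$\Pf(AXB^t-BX^tA^t)=(-1)^{\binom k2}f_{A,B}(X)$.
\end{theorem}

The aim of this note is a simple proof of Theorem~\ref{thm:main1}. The idea
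can be read off from the statement. The matrix on the left is a sum $P+Q$,
where $P=AXB^t$ and $Q=B(\J-X^t)A^t$. One factor on the right belongs to~$P$
and the other to~$Q$. So we give each of the two matrices its own row vector
of anticommuting variables, $u$ for~$P$ and $v$ for~$Q$, and observe that
\begin{equation} \label{eq:key}
(uP+vQ)(u-v)^t=-vQv^t+v(P^t+Q)u^t+uPu^t.
\end{equation}
Now exponentiate and take the top coefficient. The left-hand side gives
$\det(P+Q)$, up to sign. On the right, the outer terms give the two sums of
minors. Since $P^t+Q=B\J A^t$ has rank at most~$1$, the exponential of the
middle term has just two summands. One of them produces~\eqref{eq:even} and
the other produces~\eqref{eq:odd}.

\begin{remark}
The proof in \cite{Chern} first factors the determinant of a skew-symmetric
matrix plus a rank-$1$ matrix, by a sign analysis of permutations and
matchings for each parity. It then expands the resulting Pfaffians into
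minors, and concludes with the irreducibility of the Pfaffian, a comparison
of degrees and a specialisation.

That route can be shortened with other results in the literature. The
rank-$1$ factorisations are a form of Cayley's theorem on bordered skew
determinants~\cite{Cayley}; see Knuth~\cite{Knuth} for its history. Melikyan
and Pinzul~\cite[Secs.~3.1 and~3.2]{MePi} recently derived them from the
matrix determinant lemma and $\det=\Pf^2$. They use a rank-$2$ update formula
for Pfaffians in the even case, and the adjugate of a generic skew-symmetric
matrix in the odd case. Their even formula makes irreducibility unnecessary,
and the factors can then be expanded by the formula of Ishikawa and Wakayama.

The proof below needs none of these results. It has no Pfaffians, no inverse
matrices and no case distinction between $m\le n$ and $m>n$, and both
parities come from the same equation.
\end{remark}

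\begin{remark}
Anticommuting variables are a classical tool for such identities; the
appendices of \cite{CSS} give a thorough account. In particular,
$\det=\Pf^2$ has a well-known proof by a linear change of two sets of such
variables (see \cite[Sec.~2.5]{KRTW}), and that proof is the model for
Proposition~\ref{prop:sum}. The proposition also rests on the classical way
of writing a determinant of even order as a Pfaffian (see
\cite[Sec.~3]{IsWa3}). Lemma~\ref{lem:minors} is a standard kind of
expansion, as in the exterior algebra approach to minor summation (compare
\cite{CaTa,LuTh}). What we add is the use of~\eqref{eq:key}, which separates
$P$ from~$Q$ and so delivers both factors in their final form.
\end{remark}

Section~\ref{sec:sum} recalls two rules of calculation and applies them
to~\eqref{eq:key}. Section~\ref{sec:aux} expresses $f_{A,B}$ and $g_{A,B}$ as
coefficients, which proves Theorem~\ref{thm:main2} in passing.
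Theorem~\ref{thm:main1} is deduced in Section~\ref{sec:main}.
Section~\ref{sec:appl}, on which nothing earlier depends, has two
applications: Subsection~\ref{sec:rank1} recovers the rank-$1$
factorisations, and Subsection~\ref{sec:rank} replaces $\J$ by any matrix.

\section{The determinant of a sum of two matrices}
\label{sec:sum}

The identities to be proved are between polynomials with integer coefficients
in the matrix entries. We may therefore work over a field of
characteristic~$0$, and the results follow for every commutative ring.

We calculate in the exterior algebra on $u_1,\dots,u_m,v_1,\dots,v_m$, and
put $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_m)$. A {\it linear form} is a
linear combination of these generators. Linear forms anticommute and have
square zero. For a row vector $p=(p_1,\dots,p_n)$ of linear forms and
$I=\{i_1<\dots<i_\ell\}$, let $p_I=p_{i_1}\cdots p_{i_\ell}$, with
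$p_\emptyset=1$. The monomials $v_Ku_L$ form a basis, and $\coef{w}F$ denotes
the coefficient of the monomial~$w$ in~$F$. We abbreviate
$\ep_\ell=(-1)^{\binom\ell2}$.

Two rules suffice. The first is the definition of the determinant: if $C$ is
an $n\times\ell$ matrix of scalars, then multiplying out gives
\begin{equation} \label{eq:R1}
(pC)_{[\ell]}=\sum_{I\subseteq[n],\ |I|=\ell}\det(C_{I,[\ell]})\,p_I.
\end{equation}
For the second, note that a product of two linear forms is central and has
square zero. Thus, for sums $\omega,\omega'$ of such products, $e^\omega$ is
a finite sum, it is central, and $e^{\omega+\omega'}=e^\omega e^{\omega'}$.
In particular, for row vectors $p,q$ of $n$ linear forms each,
\begin{equation} \label{eq:R2}
e^{pq^t}=\prod_{j=1}^n(1+p_jq_j)=\sum_{J\subseteq[n]}\ep_{|J|}\,p_J\,q_J.
\end{equation}
The sign comes from moving each $q_i$ past the $p_j$ with $j>i$.

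\begin{proposition} \label{prop:sum}
For all $m\times m$ matrices $P$ and $Q$,
$$
\ep_m\det(P+Q)
=\coef{v_{[m]}u_{[m]}}\,e^{-vQv^t}\,e^{v(P^t+Q)u^t}\,e^{uPu^t}.
$$
\end{proposition}

\begin{proof}
Anticommutativity gives $-uPv^t=vP^tu^t$, and hence~\eqref{eq:key}. The
product of the three exponentials is therefore $e^{(uP+vQ)(u-v)^t}$.
By~\eqref{eq:R2} and then~\eqref{eq:R1}, its part of degree~$2m$ is
$$
\ep_m\,(uP+vQ)_{[m]}\,(u-v)_{[m]}
=\ep_m\det\begin{pmatrix}Q&-\Id_m\\P&\Id_m\end{pmatrix}v_{[m]}u_{[m]}.
$$
Adding the lower block row to the upper one shows that this determinant is
$\det(P+Q)$.
\end{proof}

\section{An auxiliary result, and proof of Theorem~\ref{thm:main2}}
\label{sec:aux}

\begin{lemma} \label{lem:minors}
In the setting of Theorem~\ref{thm:main1}, let $P=AXB^t$. Then
\begin{align*}
\coef{u_{[m]}}e^{uPu^t}&=\ep_k\,f_{A,B}(X)&&\text{if $m=2k$},\\
\coef{u_{[m]}}(uA\one)\,e^{uPu^t}&=\ep_k\,g_{A,B}(X)&&\text{if $m=2k+1$}.
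\end{align*}
For the opposite parity of $m$, each left-hand side is zero.
\end{lemma}

\begin{proof}
The last assertion holds because $e^{uPu^t}$ has only terms of even degree.
Put $p=uA$ and $q=uB$, so that $uPu^t=(pX)q^t$. By~\eqref{eq:R2},
$$
e^{uPu^t}=\sum_{J\subseteq[n]}\ep_{|J|}\,(pX)_J\,q_J.
$$
In both cases, degree~$m$ is reached exactly by the terms with $|J|=k$. For
these, \eqref{eq:R1} gives
$$
(pX)_J=\sum_{|I|=k}\det(X_{I,J})\,p_I,\qquad
(p\one)(pX)_J=\sum_{|I|=k+1}\det(\one\,X_{I,J})\,p_I.
$$
Finally, $p_Iq_J=\det(A^I\,B^J)\,u_{[m]}$ whenever $|I|+|J|=m$, again
by~\eqref{eq:R1}.
\end{proof}

The next proof is not needed for Theorem~\ref{thm:main1}.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For any $m\times m$ matrix $P$ we have
$e^{uPu^t}=\prod_{i<j}\bigl(1+(P_{i,j}-P_{j,i})u_iu_j\bigr)$. For even~$m$,
the coefficient of $u_{[m]}$ in this product is the signed sum over perfect
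matchings that defines the Pfaffian:
\begin{equation} \label{eq:Pf}
\coef{u_{[m]}}e^{uPu^t}=\Pf(P-P^t).
\end{equation}
Take $P=AXB^t$ and compare with Lemma~\ref{lem:minors}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:main}

\begin{proof}[Proof of \eqref{eq:even} and \eqref{eq:odd}]
Let $Z=\J-X^t$, $P=AXB^t$ and $Q=BZA^t$. Then $P^t+Q=B\J A^t=ba^t$, where
$a=A\one$ and $b=B\one$. So the middle exponential in
Proposition~\ref{prop:sum} is $1+(vb)(ua)$, and we obtain
\begin{equation} \label{eq:two}
\begin{aligned}
\ep_m\det(P+Q)
&=\Bigl(\coef{v_{[m]}}e^{-vQv^t}\Bigr)
  \Bigl(\coef{u_{[m]}}e^{uPu^t}\Bigr)\\
&\quad+\Bigl(\coef{v_{[m]}}(vb)\,e^{-vQv^t}\Bigr)
  \Bigl(\coef{u_{[m]}}(ua)\,e^{uPu^t}\Bigr).
\end{aligned}
\end{equation}
Apply Lemma~\ref{lem:minors} to $(u,A,B,X)$ and to $(v,B,A,-Z)$. As
$\ep_k^2=1$, the right-hand side equals $f_{B,A}(-Z)f_{A,B}(X)$ for $m=2k$,
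and $g_{B,A}(-Z)g_{A,B}(X)$ for $m=2k+1$. Both $f_{B,A}$ and $g_{B,A}$ are
homogeneous of degree~$k$, so replacing $-Z$ by~$Z$ costs a factor $(-1)^k$.
This cancels~$\ep_m$, since $\binom m2=k(2k\mp1)$. We have
proved~\eqref{eq:even} and the first equality in~\eqref{eq:odd}.

For the second equality, subtract the first column of $(\one\,Z_{I,J})$ from
the other $k$ columns. This gives
$\det(\one\,Z_{I,J})=(-1)^k\det(\one\,(X^t)_{I,J})$, and hence
$g_{B,A}(Z)=(-1)^kg_{B,A}(X^t)$.
\end{proof}

\section{Applications}
\label{sec:appl}

\subsection{Skew-symmetric matrices perturbed by a rank-$1$ matrix}
\label{sec:rank1}

The factorisations from which the earlier proof starts are consequences
of~\eqref{eq:two}. We state them essentially as in~\cite{MePi}; compare
\cite[Sec.~2]{Chern}. The even case with $a=0$ is $\det Y=\Pf(Y)^2$.

\begin{corollary}
Let $Y$ be an $m\times m$ skew-symmetric matrix, and let $a,b$ be columns of
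length~$m$. Write $Y(i)$ for $Y$ without row and column~$i$, and for odd~$m$
put $\pi(a)=\sum_{i}(-1)^{i-1}a_i\Pf(Y(i))$. Then
$$
\det(Y+ba^t)=\begin{cases}
\Pf(Y)\Pf(Y+ba^t-ab^t),&\text{if $m$ is even},\\
\pi(a)\,\pi(b),&\text{if $m$ is odd}.
\end{cases}
$$
\end{corollary}

\begin{proof}
Equation~\eqref{eq:two} used only that $P^t+Q=ba^t$. Let $P$ be the strictly
upper triangular part of~$Y$, and let $Q=ba^t-P^t$. Then $P+Q=Y+ba^t$,
$P-P^t=Y$ and $Q-Q^t=Y+ba^t-ab^t$. For even~$m$, apply~\eqref{eq:Pf} to $P$
and to~$-Q$. For odd~$m$, \eqref{eq:Pf} gives
$\coef{u_{[m]}}(ua)e^{uPu^t}=\pi(a)$. Moreover
$(vb)e^{-vQv^t}=(vb)e^{-vPv^t}$, because $vQv^t=(vb)(va)+vPv^t$ and
$(vb)^2=0$. In both cases the minus sign in the exponent contributes
$(-1)^{\lfloor m/2\rfloor}=\ep_m$.
\end{proof}

\subsection{An extension to arbitrary rank}
\label{sec:rank}

If $\J$ is replaced by a matrix of rank~$r$, then the middle exponential in
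Proposition~\ref{prop:sum} has $2^r$ summands, and the product in
Theorem~\ref{thm:main1} becomes a sum of products. For an $n\times s$
matrix~$E$ with $m=s+2\ell$ and $\ell$ a non-negative integer, define
$$
h_{A,B}(E,X)=\sum_{|I|=s+\ell,\ |J|=\ell}
\det(E_{I,[s]}\;X_{I,J})\det(A^I\,B^J),
$$
where the first determinant is again that of two blocks side by side. This is
$f_{A,B}(X)$ when $s=0$, and $g_{A,B}(X)$ when $E=\one$.

\begin{theorem} \label{thm:rank}
Let $A,B,X$ be as in Theorem~\ref{thm:main1}, let $C$ and $D$ be $n\times r$
matrices, and put $Z=CD^t-X^t$. Then
$$
\det(AXB^t+BZA^t)=\sum_S h_{A,B}(D^S,X)\,h_{B,A}(C^S,Z),
$$
where $S$ runs over the subsets of\/ $[r]$ for which $m-|S|$ is even and
non-negative.
\end{theorem}

\begin{proof}
Let $P=AXB^t$ and $Q=BZA^t$. Then $P^t+Q=(BC)(AD)^t$, so~\eqref{eq:R2} gives
$$
e^{v(P^t+Q)u^t}=\sum_{S\subseteq[r]}\ep_{|S|}\,(vBC)_S\,(uAD)_S.
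$$
The proof of Lemma~\ref{lem:minors}, with the columns of~$E$ in place
of~$\one$, shows that
$$
\coef{u_{[m]}}(uAE)_{[s]}\,e^{uPu^t}=\ep_\ell\,h_{A,B}(E,X)
$$
if $m=s+2\ell$ with $\ell\ge0$, and that this coefficient is zero otherwise.
Hence a set $S$ of size $s=m-2\ell$ contributes
$\ep_s(-1)^\ell h_{B,A}(C^S,Z)\,h_{A,B}(D^S,X)$ to the right-hand side of
Proposition~\ref{prop:sum}. It remains to note that $\ep_s(-1)^\ell=\ep_m$,
because $\binom m2=\binom s2+2s\ell+\ell(2\ell-1)$.
\end{proof}

\begin{remark}
For $C=D=\one$ only one set $S$ occurs, and we return to
Theorem~\ref{thm:main1}. For $X=0$ and $C=D=\Id_n$ we get the Cauchy--Binet
formula. A related expansion, of $\det(Y+VV^t)$ into squares of bordered
Pfaffians for skew-symmetric~$Y$, is given by Areces, Duchi and
Sommers~\cite[Sec.~3.2]{ADS}.
\end{remark}

\section*{AI declaration}
This note, including its proofs, was written by the AI model Claude.

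\end{document}
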